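\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\def\ge{\geqslant}\def\le{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title[A short proof of the Denisov--Rush theorem]{A short proof of the
$L^p$ asymptotics of orthogonal polynomials on the circle when
$w,w^{-1}\in {\rm BMO}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov and Rush proved that the reversed monic orthogonal
polynomials $\Phi_n^*$ converge in $L^{p_0}(\mathbb{T})$, with an
explicit $p_0>2$, if the weight $w$ and its reciprocal belong to
${\rm BMO}$. We give a short proof which treats small and large
${\rm BMO}$ norms at once and gives a better exponent for the large
ones. It compares two estimates for the Riesz projection of
$|\Phi_n|^2w$: an upper bound that comes from orthogonality and a
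lower bound that comes from positivity.

{\it MSC: 42C05, 30H35; key words: Steklov problem, orthogonal
polynomials, Riesz projection.}
\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be an integrable weight on the unit circle $\mathbb{T}$,
positive almost everywhere. We write
$\langle f\rangle=(2\pi)^{-1}\int_{-\pi}^{\pi}f(e^{i\theta})d\theta$
and $\|f\|_p=\langle |f|^p\rangle^{1/p}$. The monic orthogonal
polynomials $\Phi_n(z)=z^n+\ldots$ and their reversals $\Phi_n^*$
are determined by
\begin{equation}\label{orth}
\langle z^j\,\overline{\Phi_n}\,w\rangle=0,\quad 0\le j<n;\qquad
\Phi_n^*(z)=z^n\overline{\Phi_n(z)},\quad z\in\mathbb{T}.
\end{equation}

Steklov's problem asks how large these polynomials can be if $w$ is
bounded away from zero. Aptekarev, Denisov and Tulyakov \cite{adt}
showed that $\|\Phi_n\|_\infty$ can be of order $\sqrt n$, even
under a bound on $\|w\|_p$ with finite $p$. On the other hand,
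Nazarov (see \cite{den}) proved that if $1\le w\le T$ and $T>2$,
then $\{\Phi_n\}$ is bounded in $L^p$ for $p=2+C/T$, which excludes
such growth. Denisov and Rush passed from $L^\infty$ to ${\rm BMO}$.

\begin{theorem}[Denisov--Rush, {\cite[Theorem 1.3]{dr}}]\label{tdr}
Suppose $\|w^{-1}\|_{BMO}\le s$ and $\|w\|_{BMO}\le t$. Then
$\{\Phi_n^*\}$ converges in $L^{p_0}$ and
$\|\Phi_n^*\|_\infty\le C_{(st)}n^{1/p_0}$, where $p_0>2$ and
\[
p_0=2+\frac{C_1}{st\log^2(st)}\quad\text{for large }st,\qquad
p_0=\frac{C_2}{(st)^{1/4}}\quad\text{for small }st.
\]
\end{theorem}

In \cite{dr}, $\Phi_n^*$ is found as the fixed point of a
contraction in $L^{p_0}$. For large $st$, building this contraction
takes commutators of all orders, weighted inequalities to control
their growth, and an optimized splitting of the circle into three
level sets of $w$. Small $st$ is treated separately. Later, Alexis,
Aptekarev and Denisov \cite{aad} proved that $\{\Phi_n\}$ is bounded
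in $L^p(w\,d\theta)$ with some $p>2$ for every Muckenhoupt weight
$w\in A_2$, and deduced a qualitative form of Theorem~\ref{tdr}.
They also solve a linear equation for $\Phi_n$ in two regimes. One
needs continuity of weighted operators with respect to the weight,
and the other an induction on resolvents with complex interpolation
at each step. Alexis \cite{al} carried this method over to Krein
systems.

In this note, no operator is inverted and there are no cases. We
prove the following statement by an a priori estimate.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let
$s,t>0$, $\|w^{-1}\|_{BMO}\le s$, $\|w\|_{BMO}\le t$, and define
$p_0>2$ by
\begin{equation}\label{p0}
p_0(p_0-2)=\frac{c}{\sqrt{st}}\,.
\end{equation}
Then $\|\Phi_n^*-\Pi\|_{p_0}\to0$ for some $\Pi\in L^{p_0}$, and
\begin{equation}\label{bounds}
\|\Phi_n^*\|_{p_0}\le C_{(st)},\qquad
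\|\Phi_n^*\|_\infty\le C_{(st)}n^{1/p_0},\qquad n\ge1,
\end{equation}
where $C_{(st)}$ depends only on the product $st$.
\end{theorem}

{\bf Remark.} Equation \eqref{p0} gives $p_0\sim(st)^{-1/4}$ for
$st\le1$ and $p_0-2\sim(st)^{-1/2}$ for $st\ge1$. The conclusions
persist when $p_0$ is decreased. Thus Theorem~\ref{main} contains
Theorem~\ref{tdr} and improves it for large $st$.\smallskip

One-sided bounds on the weight, which are the subject of
\cite[Theorem 1.4]{dr}, now become a special case.

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{main} hold with $p_0=2+Ct^{-1/2}$ if
$w\ge1$, and with $p_0=2+Cs^{-1/2}$ if $w\le1$. The constants in
\eqref{bounds} then depend only on $t$ or only on $s$, respectively.
\end{corollary}

{\bf Remark.} For $1\le w\le T$ and $T>2$, this gives
$\|\Phi_n\|_\infty\le C_{(T)}n^{1/2-C/\sqrt T}$. We do not claim
that the power of $T$ is optimal: the examples in \cite{den} grow
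like $n^{1/2-CT^{-1/4}}$.\smallskip

Here is the idea. Let $u_n=|\Phi_n|^2w$ and let $P$ be the
projection to the positive Fourier modes. Orthogonality allows us to
take one factor $\Phi_n$ out of $Pu_n$. As a result,
$\|Pu_n\|_q/\|u_n\|_q$ stays bounded as $q\downarrow1$, uniformly in
$n$. But for a non-negative function whose $L^q$ norm is much larger
than its mean, this ratio is at least of order $(q-1)^{-1}$. Hence
$\{u_n\}$ is bounded in some $L^q$ with $q>1$.

The contribution of this note is the combination of these two facts;
the separate ingredients have well-known sources.
Lemma~\ref{factor} is the circle version of the formula
$\int \frac{p_n^2(x)}{z-x}d\mu=p_n(z)\int\frac{p_n(x)}{z-x}d\mu$
from the theory of Pad\'e approximation, and the measures
$u_nd\theta$ are central to Khrushchev's work \cite{kh}.
Lemma~\ref{pos} is an $L^q$ form of M.~Riesz's converse to the
$L\log L$ theorem, and it is proved by the classical device of
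integrating a power of an analytic function \cite[Chapter VII]{zyg}.
Lemma~\ref{sym} is an instance of Stein's interpolation \cite{st}.
The use of commutators with both $w$ and $w^{-1}$ comes from
\cite{dr}. A finite-section analog of the operator $K$ below appears
in \cite{aad}, as does the removal of the weight by H\"older's
inequality.\medskip

Section 2 contains three Lemmas and the proofs of
Theorem~\ref{main} and Corollary~\ref{cor}. In the Appendix, we
state the textbook theorems on which we rely and derive two
estimates for ${\rm BMO}$ functions from them.\medskip

Our notation is as follows. We put
$Pf=\sum_{k\ge1}\widehat f(k)z^k$ and $P^\perp=I-P$, so that $P$
annihilates constants. A function also stands for the operator of
multiplication by it, and $[P,b]=Pb-bP$. The seminorm $\|b\|_{BMO}$
is the supremum over arcs $J$ of the average of $|b-b_J|$ on $J$,
where $b_J$ is the average of $b$ on $J$. We let $q'=q/(q-1)$ and
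$X=\bigcap_{p<\infty}L^p$. The letters $A,C,C_1,C_2$ denote positive
absolute constants, $a\lesssim b$ means $a\le Cb$, and $a\sim b$
means $a\lesssim b\lesssim a$.

\section{Proofs of main results}

The first Lemma shows what orthogonality says about $Pu_n$.

\begin{lemma}\label{factor}
If $w\in L^q$ for some $q>1$, then
\[
P\bigl(|\Phi_n|^2w\bigr)=\Phi_n\,P\bigl(w\overline{\Phi_n}\bigr)
=\Phi_n\,[P,w]\overline{\Phi_n}\,.
\]
\end{lemma}
\begin{proof}
Let $g=w\overline{\Phi_n}$. By \eqref{orth}, $\widehat g(k)=0$ for
$-n<k\le0$, so $P^\perp g$ has only modes $k\le-n$. Therefore, in
the sum
\[
|\Phi_n|^2w=\Phi_nPg+\Phi_nP^\perp g
\]
the first term has only modes $k\ge1$ and the second has only modes
$k\le0$. This proves the first equality. The second holds because
$P\overline{\Phi_n}=0$.
\end{proof}

The second Lemma uses only positivity. What matters is that the
factor $1/q'$ tends to zero as $q\downarrow1$.

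\begin{lemma}\label{pos}
If $1<q<\infty$, $u\in L^q$, and $u\ge0$, then
\[
\|u\|_q\le5\langle u\rangle+\frac{2\pi}{q'}\|Pu\|_q\,.
\]
\end{lemma}
\begin{proof}
We may assume $\langle u\rangle>0$. The function
$F=\langle u\rangle+2Pu$ belongs to the Hardy space $H^q$, and
${\rm Re}\,F=u$ on $\mathbb{T}$. Hence ${\rm Re}\,F>0$ in the disc,
the principal power $F^q$ belongs to $H^1$, and
$\langle F^q\rangle=F(0)^q=\langle u\rangle^q$. On $\mathbb{T}$,
write $F=|F|e^{i\alpha}$ with $|\alpha|\le\pi/2$. Since cosine is
$1$-Lipschitz,
\[
\cos^q\alpha\le\cos\alpha\le\cos(q\alpha)+\frac\pi2(q-1).
\]
Multiplying by $|F|^q$ and integrating, we obtain
\[
\|u\|_q^q\le\langle u\rangle^q+\frac\pi2(q-1)\|F\|_q^q\,.
\]
By Young's inequality, $(q-1)^{1/q}\le(q-1)/q+1/q'=2/q'$. Taking
$q$-th roots thus gives
$\|u\|_q\le\langle u\rangle+(\pi/q')\|F\|_q$, and it remains to use
$\|F\|_q\le\langle u\rangle+2\|Pu\|_q$.
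\end{proof}

The ${\rm BMO}$ assumptions enter through the third Lemma. Under
these assumptions, all powers of $w$ belong to the algebra $X$ by
\eqref{jn}, and $PX\subset X$ by \eqref{riesz}. So all operators
below are defined on $X$.

\begin{lemma}\label{sym}
Let $\|w^{-1}\|_{BMO}\le s$, $\|w\|_{BMO}\le t$, and
$K=w^{-1/2}[P,w]w^{-1/2}$. Then, with an absolute constant $A$,
\[
\|Kf\|_p\le Ap^2\sqrt{st}\,\|f\|_p,\qquad f\in X,\quad 2\le p<\infty.
\]
\end{lemma}
\begin{proof}
Take $f,g\in X$ with $\|f\|_p=\|g\|_{p'}=1$ and put
\[
G(\zeta)=\bigl\langle g\,w^{-\zeta}\,[P,w](w^{-\zeta}f)\bigr\rangle .
\]
For each $r<\infty$, the $L^r$-valued function
$\zeta\mapsto w^{-\zeta}$ is entire and is bounded in the strip
$0\le{\rm Re}\,\zeta\le1$. By H\"older's inequality and
\eqref{riesz}, the same is true of $G$. Since $|w^{iy}|=1$ for real
$y$ and
\[
w^{-1}[P,w]w^{-1}=-[P,w^{-1}],
\]
Lemma~\ref{comm} gives $|G(iy)|\lesssim p^2t$ and
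$|G(1+iy)|\lesssim p^2s$. By the three lines theorem,
$|\langle gKf\rangle|=|G(1/2)|\lesssim p^2\sqrt{st}$. Now take the
supremum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $(w,s,t)$ by $(\lambda w,s/\lambda,\lambda t)$ changes
neither $\Phi_n$ nor $st$, so we assume $\langle w\rangle=1$. Set
\[
c=\frac1{16\pi A},\qquad q=p_0-1>1,\qquad f_n=w^{1/2}\Phi_n^*,\qquad
u_n=|f_n|^2=|\Phi_n|^2w.
\]

{\bf 1. Convergence in $L^2$.} By \eqref{orth}, $\Phi_n^*$ is
orthogonal to $z,\ldots,z^n$ with respect to $w$. For $k<n$, the
difference $\Phi_k^*-\Phi_n^*$ lies in the span of these monomials,
because $\Phi_k^*(0)=\Phi_n^*(0)=1$. Hence
\[
\|f_k-f_n\|_2^2=\langle u_k\rangle-\langle u_n\rangle .
\]
Thus $\langle u_n\rangle$ is non-increasing,
$\langle u_n\rangle\le\langle u_0\rangle=1$, and $\{f_n\}$ is a
Cauchy sequence in $L^2$.\smallskip

{\bf 2. The main estimate.} With $h=w^{1/2}\Phi_n$,
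Lemma~\ref{factor} reads $Pu_n=h\,K\overline h$. By the
Cauchy--Schwarz inequality and Lemma~\ref{sym},
\[
\|Pu_n\|_q\le\|h\|_{2q}\|K\overline h\|_{2q}
\le4Aq^2\sqrt{st}\,\|u_n\|_q\,.
\]
We insert this into Lemma~\ref{pos}. Since $q(q-1)<p_0(p_0-2)$,
equation \eqref{p0} gives
\[
\|u_n\|_q\le5+8\pi A\,q(q-1)\sqrt{st}\,\|u_n\|_q
\le5+\frac12\|u_n\|_q\,.
\]
The norm $\|u_n\|_q$ is finite because $w\in X$. Therefore,
\begin{equation}\label{ten}
\|f_n\|_{2q}^2=\|u_n\|_q\le10,\qquad n\ge0.
\end{equation}

{\bf 3. Removing the weight.} We have $2<p_0<2q$. Let $p$ be the
midpoint of $[p_0,2q]$ and define $r\in(1,\infty)$ by
$1/p_0=1/p+1/(2r)$. These exponents depend only on $st$, so
H\"older's inequality and Lemma~\ref{inv} give
\begin{equation}\label{hold}
\|Q\|_{p_0}\le\|w^{-1}\|_r^{1/2}\,\|w^{1/2}Q\|_p
\le C_{(st)}\|w^{1/2}Q\|_p
\end{equation}
for every polynomial $Q$. The sequence $\{f_n\}$ is Cauchy in $L^2$
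and bounded in $L^{2q}$, hence Cauchy in $L^p$. Taking
$Q=\Phi_k^*-\Phi_n^*$ in \eqref{hold}, we see that $\{\Phi_n^*\}$
converges in $L^{p_0}$. Taking $Q=\Phi_n^*$ and using \eqref{ten},
we get the first bound in \eqref{bounds}. The second follows from it
by \eqref{nik}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On $[1,\infty)$, the function $1/x$ is $1$-Lipschitz and takes
values in $(0,1]$. So, if $w\ge1$, we can apply Theorem~\ref{main}
with $s=\min\{1,2t\}$. Then \eqref{p0} gives $p_0-2\sim t^{-1/2}$
for all $t>0$. If $w\le1$, we take $t=\min\{1,2s\}$ instead.
\end{proof}

{\bf Remark.} The first two Lemmas also give the boundedness result
of \cite{aad} quoted in the Introduction. If $w\in A_2$, then
$w^{\pm q_1}\in A_2\subset A_{2q_1}$ for some $q_1>1$. By the
Hunt--Muckenhoupt--Wheeden theorem (see \cite[Chapter VI]{gar} for
both facts), $w^{-1/2}Pw^{1/2}$ is bounded in $L^2$ and in
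$L^{2q_1}$. By interpolation, its norms in $L^{2q}$, $1\le q\le q_1$,
have a common bound $N$. Lemma~\ref{factor} gives
$\|Pu_n\|_q\le N\|u_n\|_q$, and Lemma~\ref{pos} gives
$\|u_n\|_q\le10\langle w\rangle$ once $q\in(1,q_1]$ satisfies
$q'\ge4\pi N$. Since $w^{-1}\in L^1$, H\"older's inequality then
bounds $\langle|\Phi_n|^pw\rangle=\langle u_n^{p/2}w^{1-p/2}\rangle$
uniformly in $n$ for $p=4q/(q+1)>2$.

\section{Appendix}

Apart from basic complex analysis, the proof of Theorem~\ref{main}
uses four classical results. The first three can be found in
\cite[Chapters III and VI]{gar} and the last one in
\cite[Chapter 4]{dl}.

\begin{itemize}
\item {\it M.~Riesz's theorem.} $P$ is bounded in $L^p$ for
$1<p<\infty$, and
\begin{equation}\label{riesz}
\|Pf\|_p+\|P^\perp f\|_p\lesssim p\|f\|_p,\qquad 2\le p<\infty.
\end{equation}
\item {\it The John--Nirenberg inequality.}
\begin{equation}\label{jn}
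\|b-\langle b\rangle\|_p\lesssim p\|b\|_{BMO},\qquad1\le p<\infty.
\end{equation}
\item {\it Fefferman's theorem.} Let $H$ be the Hilbert transform,
i.e., the Fourier multiplier $-i\,{\rm sgn}\,k$. Every
$b\in{\rm BMO}$ can be written as
\begin{equation}\label{fef}
b={\rm const}+b_1+Hb_2,\qquad
\|b_1\|_\infty+\|b_2\|_\infty\lesssim\|b\|_{BMO}.
\end{equation}
\item {\it Nikolskii's inequality.} If $Q$ is a polynomial of degree
at most $n$ and $n\ge1$, then
\begin{equation}\label{nik}
\|Q\|_\infty\lesssim n^{1/p}\|Q\|_p,\qquad 2\le p<\infty.
\end{equation}
\end{itemize}

The next Lemma is the Coifman--Rochberg--Weiss bound \cite{crw} with
its dependence on $p$. On the circle, it follows from the usual
reduction to Hankel operators.

\begin{lemma}\label{comm}
If $b\in{\rm BMO}$, $f\in X$, and $2\le p<\infty$, then
$\|[P,b]f\|_p\lesssim p^2\|b\|_{BMO}\|f\|_p$.
\end{lemma}
\begin{proof}
We have $[P,b]=PbP^\perp-P^\perp bP$. The first term depends only on
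the positive Fourier modes of $b$, and the second only on the
negative ones. So \eqref{fef} gives
\[
[P,b]=P(b_1-ib_2)P^\perp-P^\perp(b_1+ib_2)P,
\]
and we apply \eqref{riesz} twice to each term.
\end{proof}

The last Lemma is needed only to make the constants in
\eqref{bounds} depend on $st$ alone.

\begin{lemma}\label{inv}
If $\langle w\rangle=1$, $\|w^{-1}\|_{BMO}\le s$, and
$\|w\|_{BMO}\le t$, then $\|w^{-1}\|_r\lesssim1+r^2st$ for
$1\le r<\infty$.
\end{lemma}
\begin{proof}
Put $M=\langle w^{-1}\rangle$ and $v=(w-1)(M-w^{-1})$. Then
$M=1+\langle v\rangle$, and $\|v\|_r\lesssim r^2st$ by the
Cauchy--Schwarz inequality and \eqref{jn}. We have $w^{-1}\le2$
where $w\ge1/2$, and $w^{-1}\le M+2|v|$ where $w<1/2$. Thus
$\|w^{-1}\|_r\le2+M+2\|v\|_r\le3+3\|v\|_r$.
\end{proof}

\end{document}
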